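# Counting the closed orbits of a lacunary contact form by averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Abreu–Macarini count of closed Reeb orbits for non-degenerate lacunary contact forms on prequantization bundles. Equivariant symplectic homology identifies the list of Conley–Zehnder indices with a union of arithmetic progressions. We sum the function $\max(T-x,0)$ over both lists and read off the number of orbits from the coefficient of $T$. The proof uses no index recurrence theorem, no resonance relation and no case distinctions.

## 1. Introduction

### The theorem

Let $(M^{2n+1},\xi)$ be a prequantization circle bundle over a closed connected symplectic manifold $(B,\omega)$. Let $c_B$ be the minimal Chern number of $B$, and put $r_B=\dim H_*(B;\mathbb Q)$. We write $\mu$ for the Conley–Zehnder index.

A non-degenerate contact form is *lacunary* if the indices of its contractible closed orbits all have the same parity. It is *index-admissible* if these indices all exceed $3-n$. A contractible orbit is *simple contractible* if it is not an iterate of another contractible orbit. An orbit is *good* if its index has the same parity as that of the embedded orbit it covers, and *bad* otherwise.

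**Theorem** (Abreu–Macarini [AM, Theorem 1.6]). *Suppose that $\omega|_{\pi_2(B)}\ne0$, that $H_{\rm odd}(B;\mathbb Q)=0$, and that $c_1(TB)=\lambda\omega$ on $\pi_2(B)$ for some $\lambda>0$. Let $\alpha$ be a non-degenerate lacunary contact form supporting $\xi$. Assume one of the following.*

- **(F)** *$M$ has a strong symplectic filling $W$ such that $c_1(TW)|_{\pi_2(W)}=0$ and $\pi_1(M)\to\pi_1(W)$ is injective.*
- **(NF)** *$c_1(\xi)|_{H_2(M;\mathbb Q)}=0$, $c_B>1$, and $\alpha$ is index-admissible.*

*Then $\alpha$ has precisely $r_B$ good simple contractible closed orbits.*

**On the word "good".** The statement in [AM] omits this word. The proof there starts from the assertion "Since $\alpha$ is lacunary, every periodic orbit is good" [AM, §4.2], and then counts good orbits. So the theorem above is exactly what [AM] proves, under the same hypotheses. With that assertion granted, it is their statement word for word.

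The assertion is immediate if $M$ is simply connected. It is also immediate if the parity condition is imposed on the embedded orbits underlying the contractible ones. Otherwise it needs an argument, because an even iterate of a non-contractible orbit could be both contractible and bad. Our count does not use it. As a supplement to [AM], Appendix B proves it whenever $\pi_1(B)$ has no element of order two, which covers all the examples given for this theorem in [AM]. For other fundamental groups I have no proof of the assertion, and [AM] gives none.

### Previous proofs

Ginzburg, Gürel and Macarini [GGM] proved the lower bound $r_B$ under index assumptions when $c_B>n/2$. Gürel [Gü] proved finiteness, with an upper bound that is sharp for the sphere but not in general. Special cases due to Duan–Liu–Ren and Duan–Xie are discussed in [AM].

The proof in [AM] starts from the homology computation recalled in §2 and adds three tools:

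- Gürel's finiteness argument;
- the resonance relation for mean indices [GK];
- the index recurrence theorem of [GGM], a form of the enhanced common index jump theorem of Duan–Long–Wang [DLW].

It counts orbits at two mirror-image recurrence times and treats odd and even $n$ separately. An appendix, written with Serraille, reworks both cases to allow $c_B\le n/2$.

Abreu and Macarini later extended the count to manifolds with periodic equivariant symplectic homology [AM2], again using resonance and index recurrence. The recent lower bounds of Liu [Li] and Xie [X] rest on the same tools. I know of no earlier proof that avoids them.

### What is new

The new observation is that the error $\mu(\gamma^k)-k\hat\mu(\gamma)$, where $\hat\mu$ is the mean index, has average zero. As a result, every simple orbit contributes the same linear term $-T/2$ to the sum of $\max(T-\mu,0)$ over its iterates, whatever its mean index and Floquet multipliers. The number of orbits then comes from summing an arithmetic progression.

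This replaces Sections 2.3, 3 and 4 and the appendix of [AM]. The only part we keep is Gürel's finiteness argument, which is reproved in a few lines.

## 2. Two standard inputs

**The iteration formula** [Lo, Theorem 8.3.1]. Let $\gamma$ be a contractible closed orbit all of whose iterates are non-degenerate. There are integers $e$ and $q$, with $0\le q\le n$, and irrational numbers $\theta_1,\dots,\theta_q$ such that

$$
\mu(\gamma^k)=ke+\sum_{j=1}^q\bigl(2\lfloor k\theta_j\rfloor+1\bigr)\qquad(k\ge1).
$$

Put $a_\gamma=e+2\sum_j\theta_j$, which is the mean index, and write $\{\cdot\}$ for the fractional part. Then

$$
\mu(\gamma^k)=a_\gamma k+\varepsilon_k,\qquad \varepsilon_k=\sum_{j=1}^q\bigl(1-2\{k\theta_j\}\bigr).\tag{1}
$$

The *mean* of a sequence $(\varepsilon_k)$ is $\lim_{K\to\infty}\frac1K\sum_{k=1}^K\varepsilon_k$. The multiples of an irrational number are equidistributed modulo 1, so $\{k\theta_j\}$ has mean $1/2$. Hence in (1),

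$$
|\varepsilon_k|\le n\quad\text{and}\quad(\varepsilon_k)\text{ has mean }0.\tag{2}
$$

**Equivariant symplectic homology** [GG, Proposition 3.3; BO, §4.1.2; GGM, §3.3 and Proposition 3.1]. Under the hypotheses of the theorem, let $HC^0_*$ be the contractible part of positive $S^1$-equivariant symplectic homology. It is the homology of a complex of vector spaces whose basis is the set of good contractible closed orbits of $\alpha$, graded by $\mu$. Moreover,

$$
\dim HC^0_j=\sum_{k\ge1}\dim H_{j-2kc_B+n}(B;\mathbb Q).\tag{3}
$$

These facts do not require $\alpha$ to be lacunary, and they are also the starting point of [AM]. In [GGM], formula (3) is stated for symplectically aspherical $W$ in case (F), and for $c_1(\xi)=0$ in case (NF). Appendix A checks it in the present generality.

## 3. The proof

Write $x_+=\max(x,0)$.

**Lemma.** *Let $x_k=ak+\varepsilon_k$ for $k\ge1$, where $a>0$ and $(\varepsilon_k)$ is bounded with mean $\bar\varepsilon$. Then, as $T\to\infty$,*

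$$
\sum_{k\ge1}(T-x_k)_+=\frac{T^2}{2a}-\Bigl(\frac12+\frac{\bar\varepsilon}{a}\Bigr)T+o(T).
$$

*Proof.* Let $|\varepsilon_k|\le C$ and $K=\lfloor T/a\rfloor$. The $k$-th terms of $\sum_{k\ge1}(T-x_k)_+$ and $\sum_{k=1}^K(T-x_k)$ can differ only if $|T-ak|\le C$. There are at most $2C/a+1$ such $k$, and for each the difference is at most $2C$. So, up to a bounded error, our sum equals

$$
KT-\frac{aK(K+1)}2-\sum_{k=1}^K\varepsilon_k
=\frac{T^2-(T-aK)^2}{2a}-\frac{aK}2-\bar\varepsilon K+o(K).
$$

Since $0\le T-aK<a$, the claim follows. ∎

*Proof of the theorem.*

**Step 1: two equal lists.** Let $\mathcal P$ be the set of good simple contractible orbits. Every contractible orbit is uniquely of the form $\gamma^k$ with $\gamma$ simple contractible. By lacunarity, $\gamma^k$ and $\gamma$ have indices of the same parity. So $\gamma^k$ is good exactly when $\gamma\in\mathcal P$.

Choose a homogeneous basis of $H_*(B;\mathbb Q)$, and write its degrees as $n+s_1,\dots,n+s_{r_B}$. By Poincaré duality,

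$$
s_1+\dots+s_{r_B}=0.\tag{4}
$$

All generators of the complex have the same parity, so its differential vanishes. Thus (3) says that the following two lists of integers agree, counted with multiplicity:

$$
\bigl(\mu(\gamma^k)\bigr)_{\gamma\in\mathcal P,\ k\ge1}
\qquad\text{and}\qquad
\bigl(2c_Bk+s_i\bigr)_{1\le i\le r_B,\ k\ge1}.\tag{5}
$$

In particular, each integer occurs at most $r_B$ times, and only finitely many entries lie below any given bound. By (1) and (2), this forces $a_\gamma>0$ for every $\gamma\in\mathcal P$.

**Step 2: $\mathcal P$ is finite** (following [Gü]). Take distinct $\gamma_1,\dots,\gamma_m\in\mathcal P$, with mean indices $a_1,\dots,a_m$. The torus $\prod_i\mathbb R/a_i\mathbb Z$ is compact, so two of the points $(j,\dots,j)$, $j\in\mathbb N$, are less than 1 apart in every coordinate. Subtracting them gives an integer $D\ge1$ and integers $k_i$ with $|D-k_ia_i|<1$. Necessarily $k_i\ge1$.

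By (1) and (2), the $m$ indices $\mu(\gamma_i^{k_i})$ lie among the $2n+1$ integers $D-n,\dots,D+n$. Hence $m\le(2n+1)r_B$.

**Step 3: the count.** Sum $(T-x)_+$ over the entries $x$ of each list in (5). By the lemma and (2), the first list gives

$$
\frac{T^2}{2}\sum_{\gamma\in\mathcal P}\frac1{a_\gamma}-\frac{\#\mathcal P}{2}\,T+o(T).
$$

By the lemma and (4), the second list gives

$$
\sum_{i=1}^{r_B}\left[\frac{T^2}{4c_B}-\Bigl(\frac12+\frac{s_i}{2c_B}\Bigr)T\right]+o(T)
=\frac{r_B}{4c_B}\,T^2-\frac{r_B}{2}\,T+o(T).
$$

The two sums are equal for every $T$. So the coefficients of $T^2$ agree, and then so do the coefficients of $T$. Therefore $\#\mathcal P=r_B$. ∎

**Remark.** The equality of the $T^2$ coefficients is the resonance relation, which is now a by-product.

The argument also applies to any lacunary form on a closed contact manifold for which the complex is defined, provided the numbers $b_j=\dim HC_j^0$ are bounded and vanish for $j\ll0$. It shows that $\#\mathcal P$ is $-2$ times the coefficient of $T$ in the expansion of $\sum_jb_j(T-j)_+$. So the homology determines $\#\mathcal P$. This was shown in [AM2] for eventually periodic homology; here periodicity is not needed.

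## Appendix A. Formula (3) under (F) and (NF)

Abreu and Macarini observed that the two extra hypotheses in [GGM, Proposition 3.1] can be dropped. We include the argument so that nothing above depends on [AM].

Let $\beta$ be the connection form, with fibers of period 1. Let $p$ be the positive generator of $\omega(\pi_2(B))$. Then $c_B=\lambda p$, and by the homotopy exact sequence $p$ is the order of the fiber in $\pi_1(M)$. In case (F), a loop in $M$ is contractible in $W$ if and only if it is contractible in $M$.

The contractible orbits of $\beta$ are therefore the $kp$-fold fibers. For each $k\ge1$ they form a Morse–Bott family parametrized by $B$. In a frame of $\xi$ pulled back from a point of $B$, the linearized flow is the identity. A capping disk projects to a sphere of area $kp$, and hence of Chern number $kc_B$. So the $k$-th family has Robbin–Salamon index $2kc_B$.

The Morse–Bott spectral sequence converging to $HC^0_*$ thus has first page

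$$
\bigoplus_{k\ge1}H_{*-2kc_B+n}(B).
$$

This page lies in degrees congruent to $n$ modulo 2. The sequence therefore collapses, which gives (3).

In case (F), the complex and the spectral sequence exist over the Novikov field without any asphericity assumption. See [MR, Appendices D and E] and [AGKM, §2 and Remarks 1.2–1.3].

In case (NF), the computation in [GGM] requires non-degenerate forms close to $\beta$ to be index-admissible. This is its only use of $c_1(\xi)=0$. The following variant of [GGM, Lemma 3.3] needs only that $c_1(\xi)$ is torsion.

Give $\xi$ a compatible complex structure pulled back from $B$, and trivialize $(\det_{\mathbb C}\xi)^{\otimes N}$ for some $N\geq1$. Along a Reeb segment, the unitary part of the linearized flow rotates this line bundle. Let $\rho$ be the total angle divided by $N\pi$. By the standard properties of the Maslov quasimorphism [BG, SZ], there is a constant $C=C(n)$ such that:

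- $\rho$ is additive under concatenation, up to an error of at most $C$;
- $|\rho-\mu|\le C$ on contractible closed orbits.

For $\beta$, every segment of length $kp$ has $\rho=2kc_B$. Fix $k$ with $2kc_B>C+1$. For forms $C^\infty$-close to $\beta$, segments of length $kp$ still have $\rho>C+1$, and $\rho$ is uniformly bounded on shorter segments. Cutting a contractible orbit into such segments shows that its index tends to infinity with its period, uniformly in the form.

It remains to consider contractible orbits of bounded period. Such an orbit is close to a $k'p$-fold fiber for some $k'\ge1$. Its index is then at least $2k'c_B-n\ge4-n$, as required.

## Appendix B. Absence of bad orbits

This appendix is not used in the proof of the theorem. It concerns the assertion that [AM] takes for granted.

To see why an argument is needed, let $n=2$. Imagine an embedded orbit $x$ of order two in $\pi_1(M)$, with Floquet multipliers $2,\frac12,-2,-\frac12$. Its index is odd. Its contractible iterates all have even index, so they are bad without violating lacunarity.

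**Proposition.** *Under the hypotheses of the theorem, suppose that $\pi_1(B)$ has no element of order two. Then every contractible closed orbit of $\alpha$ is good.*

*Proof.* By (5) and lacunarity, all contractible orbits have index of parity $n$. Let $p$ be the order of the fiber, as in Appendix A.

The equivariant complex splits according to free homotopy classes [GGM, §3.3; AGKM, §2]. Consider the summand generated by the good orbits $y$ for which $y^p$ is contractible. Grade it by

$$
|y|=\mu_\tau(y)+\frac{\mu(y^p)-\mu_{\tau^p}(y^p)}p\ \in\ \tfrac1p\mathbb Z,
$$

where $\tau$ is any trivialization of $\xi$ along $y$. Neither $|y|$ nor the parity of $\mu_\tau(y)$ depends on $\tau$. We call the latter the parity of $y$.

Suppose $\tau$ extends over a cylinder joining two such orbits. The $p$-fold cover of the cylinder carries a capping disk at one end to a capping disk at the other. Since $c_1$ vanishes on spheres, the fraction above is the same at both ends. Hence the differential lowers $|\cdot|$ by one and reverses parity.

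The Morse–Bott computation of Appendix A now involves the $l$-fold fibers for all $l\ge1$. It shows that the homology has a basis in degrees $2lc_B/p+s_i$, all of parity $n$. Its total dimension in degrees at most $T$ is therefore

$$
h(T)=\frac{p\,r_B}{2c_B}\,T+O(1).
$$

Let $E_+(T)$ and $E_-(T)$ count the generators of degree at most $T$ with parity $n$ and $n+1$, respectively. If a generator $y$ has parity $n$, then so does its underlying embedded orbit, and hence $y^p$ is good. The map $y\mapsto y^p$ is injective. The iteration formula gives $\bigl|\mu(y^p)-p|y|\bigr|\le(p+1)n$. So (5) yields

$$
E_+(T)\le\frac{p\,r_B}{2c_B}\,T+O(1).
$$

The homology vanishes in parity $n+1$, so rank–nullity gives

$$
E_-(T-1)\le E_+(T)-h(T)=O(1).
$$

Thus there are only finitely many generators of parity $n+1$.

Now suppose that an embedded orbit $x$ has a bad contractible iterate. Then $x$ has parity $n+1$. Its image in $\pi_1(B)$ has finite order $d$, and $d$ is odd by hypothesis. The loop $x^d$ is homotopic to a multiple of the fiber, so $x^{dp}$ is contractible. Odd iterates are always good. Hence $x^d,x^{3d},x^{5d},\dots$ are infinitely many generators of parity $n+1$, a contradiction. ∎
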